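\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Af}{\mathbb A_{\mathrm f}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{{\overline{\mathfrak p}}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\RN}{\mathrm N}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
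\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic Shintani zeta functions]{$p$-adic Interpolation for Shintani zeta functions over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M41; Secondary 11F67, 11F75, 11S40, 11S90}
\keywords{Prehomogeneous vector space, Shintani zeta function, $p$-adic measure, Eisenstein cohomology, modular symbol}

\begin{abstract}
We construct two-variable $p$-adic measures interpolating the critical values of the zeta functions of reductive prehomogeneous vector spaces with finite generic stabilizer over an imaginary quadratic field, including those that count cubic, quartic and quintic rings. We deduce a non-vanishing theorem for their twisted central values.
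\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The special values of motivic L-functions are expected to vary $p$-adically. The zeta functions that Sato and Shintani (\cite{SS74}) attached to prehomogeneous vector spaces lie outside this framework. They satisfy functional equations and their coefficients count arithmetic objects, but Shintani's zeta function of binary cubic forms is not even a finite sum of Euler products (\cite{Th14}). The problem of understanding their special values goes back to Shintani (\cite{Sh75}) and Satake (\cite{Sa81}). In this paper we show that, over an imaginary quadratic field and when the generic stabilizer is finite, their critical values are interpolated by a $p$-adic measure.

The best known spaces with finite generic stabilizer are those that parametrize cubic, quartic and quintic rings (\cite{WY92,Bh04,Bh08}). For the analytic theory of their zeta functions, see \cite{Sh72,Wr85,DW86,TT13} in the cubic case and \cite{Yu93} in the quartic case. Earlier results on special values mostly concern homogeneous cones; see \cite{Sh75,Sa81,IS95}. When the group is a torus, the zeta functions are Hecke L-functions, and their $p$-adic interpolation is known: see \cite{CN79,DR80} for totally real fields, \cite{MV74,Ka76} for imaginary quadratic fields, and \cite{CS92,KS25} for extensions of the latter. We know of no earlier interpolation result for the zeta functions of cubic, quartic or quintic rings. We use Eisenstein cohomology, which was applied to Hecke L-functions in \cite{HS85,Ha87}. The closest work is that of Bergeron, Charollois and Garc\'ia (\cite{BCG23}), whose differential forms we employ.

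\subsection{Prehomogeneous vector spaces and zeta functions}

Let $k\subset\Qb\subset\C$ be an imaginary quadratic field, with ring of integers $\CO$ and ad\`ele ring $\A=\C\times\Af$. Let $\psi$ be the character of $k\backslash\A$ with $\psi_\infty(z)=e^{2\pi\ri(z+\bar z)}$. Denote by $V$ and $V^\vee$ the spaces of column and row vectors of length $N$ over $k$. Fourier transforms are defined by $\widehat\Phi(y)=\int\Phi(v)\psi(yv)\rd v$, with self-dual measures. For a totally disconnected space $Y$, write $\CS(Y)$ for the space of $\Qb$-valued locally constant functions with compact support.

Let $G\subset\GL_N$ be a connected reductive $k$-subgroup. We assume throughout that
\begin{equation}\label{hyp}
\text{$G$ contains the scalars,\quad $\dim G=N$,\quad and $G$ has an open orbit in $V$.}
\end{equation}
Let $A_1,\dots,A_N$ be a basis of the Lie algebra of $G$. Fix nonzero $k$-multiples $P(v)$ and $P^\vee(y)$ of
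\[
\det(A_1v,\dots,A_Nv)\qquad\text{and}\qquad\det(yA_1,\dots,yA_N),
\]
respectively. These are nonzero forms of degree $N$ (for $P^\vee$, see \eqref{c12}), and
\[
P(gv)=\det g\cdot P(v),\qquad P^\vee(yg)=\det g\cdot P^\vee(y)\qquad(g\in G).
\]
The loci $V_\circ:=\{P\neq0\}$ and $V_\circ^\vee:=\{P^\vee\neq0\}$ consist of the vectors with finite stabilizer, and they are the open orbits.

We say that a Hecke character $\chi:k^\times\backslash\A^\times\to\C^\times$ has type $(a,b)$ if
\[
\chi_\infty(z)=z^{a+1}\,\bar z^{-b},\qquad a,b\in\Z_{\geq0}.
\]
Fix a Haar measure on $G(\Af)$ for which the open compact subgroups have rational volume. For $\Phi\in\CS(V(\Af))$, the zeta function is
\begin{equation}\label{xi}
\xi(s,\Phi,\chi):=\sum_{v\in G(k)\backslash V_\circ(k)}\frac1{\#G(k)_v}\int_{G(\Af)}\Phi(gv)\,\chi(P(gv))\,|P(gv)|^s\,\rd g,
\end{equation}
where $P(gv)\in\Af^\times$. Collecting terms according to the fractional ideal $\fn$ generated by $P(gv)$, we may write
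\begin{equation}\label{coef}
\xi(s,\Phi,\chi)=\sum_{\fn}c(\fn)\,\RN\fn^{-s}.
\end{equation}
This series converges for $\Re(s)$ large, and its continuation is holomorphic at $s=0$ (Section \ref{sec:zeta}). We call the numbers $\xi(0,\Phi,\chi)$ the critical values. When $a=b$, the point $s=0$ is the center of the functional equation.

\begin{exa}\label{ex}
The condition \eqref{hyp} holds in the following cases, where $P$ is the discriminant.
\begin{itemize}
\item $N=4$, and $G=\GL_2$ acts on binary cubic forms through $\mathrm{Sym}^3\otimes\det^{-1}$.
\item $N=12$, and $G$ is the image of $\GL_2\times\GL_3$ acting on $k^2\otimes\mathrm{Sym}^2k^3$.
\item $N=40$, and $G$ is the image of $\GL_4\times\GL_5$ acting on $k^4\otimes\wedge^2k^5$.
\end{itemize}
The generic stabilizers are $S_3$, $S_4$ and $S_5$. The condition \eqref{hyp} is also preserved by restriction of scalars from any finite extension of $k$.
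\end{exa}

\subsection{The main theorem}

Let $p\geq5$ be a prime that splits in $k$. Fix an embedding $\Qb\hookrightarrow\C_p$, which will be omitted from the notation, and let $\fp$ be the prime of $k$ that it induces. We identify both $k_\fp$ and $k_\fpb$ with $\Q_p$, and put $k_p:=k_\fp\times k_\fpb$. All $p$-adic measures are required to be bounded on compact sets and to take values in a finite extension of the completion of $\Q_p^{\mathrm{ur}}$.

For an ideal $\ff$ prime to $p$, let $\Cl(\ff p^\infty)$ be the ray class group of conductor $\ff p^\infty$, viewed as a quotient of $\Af^\times$. A Hecke character $\chi$ of type $(a,b)$ and conductor dividing $\ff p^\infty$ defines a continuous character
\[
\widehat\chi:\Cl(\ff p^\infty)\to\C_p^\times,\qquad x\mapsto\chi(x)\,x_\fp^{a+1}x_\fpb^{-b}.
\]
Set $\CV_p:=V^\vee(k_\fp)\times V(k_\fpb)$. For $f\in\CS(\CV_p)$, define $f^\flat\in\CS(V(k_p))$ by
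\[
f^\flat(v_1,v_2):=\int_{V^\vee(k_\fp)}f(y,v_2)\psi(-yv_1)\rd y .
\]
If $f$ is supported in $V_\circ^\vee(k_\fp)\times V_\circ(k_\fpb)$, we put
\[
f_\chi(y,v):=f(y,v)\,\chi_\fp(P^\vee(y))\,\chi_\fpb(P(v))^{-1}.
\]
Finally, we normalize the critical values by
\begin{equation}\label{Lalg}
\CL(\Phi,\chi):=\frac{\pi^{n_G}\,(2\pi\ri)^{Nb}\,B(a)}{\Omega^{N(a+b+1)}}\cdot\xi(0,\Phi,\chi),\qquad
\Omega_p(\chi):=\Omega_1^{N(a+1)}\Omega_2^{Nb},
\end{equation}
where
\begin{itemize}
\item $n_G$ is the number of positive roots of $G$ over $\C$;
\item $B(a)\in k^\times$ is the constant $P^\vee(\partial/\partial v)^aP(v)^a$;
\item $\Omega\in\C^\times$ and $\Omega_1,\Omega_2\in\C_p^\times$ are the CM periods of $k$ in Proposition \ref{katz}.
\end{itemize}

\begin{thm}\label{main}
Let $\Phi^p\in\CS(V(\Af^p))$ and $f\in\CS(V_\circ^\vee(k_\fp)\times V_\circ(k_\fpb))$. There is a unique $p$-adic measure $\mu$ on $\Cl(\ff p^\infty)$ with the following property. For all $a,b\geq0$ and all Hecke characters $\chi$ of type $(a,b)$ and conductor dividing $\ff p^\infty$, the number $\CL(\Phi^p\otimes f_\chi^\flat,\chi)$ is algebraic, and
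\begin{equation}\label{interp}
\int_{\Cl(\ff p^\infty)}\widehat\chi\,\rd\mu=\Omega_p(\chi)\cdot\CL(\Phi^p\otimes f_\chi^\flat,\chi).
\end{equation}
\end{thm}

For $N=1$ this is the $p$-adic L-function of \cite{MV74,Ka76}, and the Fourier transform at $\fp$ produces its modified Euler factor. For $G=\mathrm{Res}_{L/k}\GL_1$, the interpolation of these values is known by \cite{KS25}. In general, we compute the local factor in Proposition \ref{local} when $\chi_\fp$ has conductor $p^{2r}$ with $r\geq1$. It involves the Gauss sum
\[
\tau(\chi):=\chi_\fp(p)^{-2r}\int_{\Z_p^\times}\chi_\fp(y)\psi_\fp(-y/p^{2r})\rd y .
\]
For binary cubic forms the result reads as follows. Put
\[
\xi_3(s,\chi):=\sum_{R}\frac{\chi(\Disc R)}{\#\Aut R}\,\RN(\Disc R)^{-s},
\]
where $R$ runs over the isomorphism classes of cubic rings over $\CO$ whose discriminant is prime to $p$.

\begin{cor}\label{cubic}
There is a $p$-adic measure $\mu$ on $\Cl(p^\infty)$ such that
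\[
\int\widehat\chi\,\rd\mu=\Omega_p(\chi)\,\chi_\fp(432)\,\tau(\chi)^4\cdot\prod_{j=1}^a12j^2(36j^2-1)\cdot\frac{\pi\,(2\pi\ri)^{4b}\,\xi_3(0,\chi)}{\Omega^{4(a+b+1)}}
\]
for all $\chi$ of type $(a,b)$, unramified outside $p$, whose conductor at $\fp$ is a positive even power of $\fp$.
\end{cor}

We also obtain an analogue of the non-vanishing theorems for Hecke L-functions in towers (see \cite{Ro84}). For $a=b$ it concerns central values.

\begin{thm}\label{nonvan}
Let $\chi$ be of type $(a,b)$, let $\Phi\in\CS(V(\Af))$, and let $c(\fn)$ be as in \eqref{coef}. Assume that $c(\fn)\neq0$ for some $\fn$ prime to $\fpb$. Then for all but finitely many finite order Hecke characters $\theta$ unramified outside $\fpb$, the continuation of
\[
\sum_{\fn\text{ prime to }\fpb}c(\fn)\,\theta(\fn)\,\RN\fn^{-s}
\]
is nonzero at $s=0$.
\end{thm}

As in \cite{DJR20}, the Weierstrass preparation theorem transfers non-vanishing from a range of absolute convergence to the center. We do not treat inert primes $p$, other base fields, or stabilizers of positive dimension.

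\subsection{Periods of the theta form}\label{intro:theta}

We now state the geometric result on which both theorems rest.

Let $\CH^+$ be the cone of positive definite Hermitian matrices of size $N$, with the right action $h\cdot g:=g^*hg$ of $\GL_N(\C)$. Write $h[v]:=v^*hv$ and $h^{-1}[y]:=yh^{-1}y^*$. For $\Phi\in\CS(V(\Af))$ and $a,b\geq0$, define an $N$-form on $\CH^+$ by
\begin{equation}\label{theta}
\Theta_{a,b}(\Phi):=\sum_{v\in V(k)}\Phi(v)\,\overline{P(v)}^{\,b}\,P^\vee(v^*h)^a\,e^{-h[v]}\,(v^*\rd h)_1\wedge\dots\wedge(v^*\rd h)_N .
\end{equation}
Up to normalization, its integral along the rays of $\CH^+$ is one of the Eisenstein series of \cite{BCG23}, which represent cohomology classes of degree $N-1$ for $\GL_N$.

Fix $h_0\in\CH^+$, with algebraic entries and determinant $1$, that is invariant under a maximal compact subgroup $K$ of $G(\C)$. Then
\[
X:=h_0\cdot G(\C)\cong K\backslash G(\C)
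\]
is a closed submanifold of $\CH^+$ of dimension $N$, which we orient. For $M\in\GL_N(k)$, the modular symbol attached to $M$ is the cone
\[
C(M):=\{\mathrm{diag}(t_1,\dots,t_N)\cdot M:\ t_1,\dots,t_N>0\}\subset\CH^+,
\]
oriented by $\rd t_1\wedge\dots\wedge\rd t_N$.

Let $\fq$ and $\fr$ be distinct primes of $k$. We say that $\phi=\phi_\fq\otimes\phi_\fr\in\CS(V(k_\fq)\times V(k_\fr))$ is \emph{$G$-regular} if
\[
\supp\phi_\fq\subset V_\circ(k_\fq)\qquad\text{and}\qquad\supp\widehat\phi_\fr\subset V_\circ^\vee(k_\fr).
\]
We say that $\phi$ is \emph{$M$-regular} if all the coordinates of $Mx$ and of $yM^{-1}$ are nonzero, for all $x\in\supp\phi_\fq$ and $y\in\supp\widehat\phi_\fr$.

\begin{thm}\label{period}
Let $\Gamma\subset G(k)\cap\mathrm{SL}_N(k)$ be a torsion-free arithmetic subgroup of $G(k)$, and let $\phi$ be $G$-regular and $\Gamma$-invariant. There are finitely many $M_j\in\GL_N(k)$ and $M_j$-regular functions $\phi_j$ such that
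\[
\int_{X/\Gamma}\Theta_{a,b}(\phi\otimes\Phi')=\sum_j\int_{C(M_j)}\Theta_{a,b}(\phi_j\otimes\Phi')
\]
for all $a,b\geq0$ and all $\Gamma$-invariant $\Phi'\in\CS(V(\Af^{\fq\fr}))$.
\end{thm}

For interpolation it is essential that $M_j$ and $\phi_j$ do not depend on $a$, $b$ or $\Phi'$. When $G=\mathrm{Res}_{L/k}\GL_1$ for a field $L$, the quotient $X/\Gamma$ is compact modulo scaling, and a formula of this kind is proved in \cite{BCG23}. Smoothing at auxiliary primes is also used there, and earlier in \cite{CN79,CD14}. The new difficulty is that $X/\Gamma$ has cusps. We move it onto modular symbols by a homotopy along which the theta form stays rapidly decreasing. This occupies Sections \ref{sec:theta} and \ref{sec:homotopy}.

\section{The theta form and reduction theory}\label{sec:theta}

In this section we collect the properties of $\Theta_{a,b}(\Phi)$ and of the cusps of $X/\Gamma$ that will be needed. We write $\|h\|:=\operatorname{tr}h$ for positive semidefinite $h$. The letters $c$ and $A$ in estimates denote positive constants that may change from line to line. We will often use the Cauchy--Schwarz inequality
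\begin{equation}\label{CS}
|yv|^2\leq h^{-1}[y]\cdot h[v],
\end{equation}
together with the fact that the nonzero elements of a fractional ideal of $k$ are bounded away from $0$ in $\C$.

\subsection{The theta form}

Put
\[
\begin{aligned}
m(\Phi,h)&:=\inf\{h[v]:v\in V(k)\cap\supp\Phi\},\\
m^\vee(\Phi,h)&:=\inf\{h^{-1}[y]:y\in V^\vee(k)\cap\supp\widehat\Phi\}.
\end{aligned}
\]

\begin{lem}\label{basic}
The form $\Theta_{a,b}(\Phi)$ is closed. For $\gamma\in G(k)\cap\mathrm{SL}_N(k)$, the pullback of $\Theta_{a,b}(\Phi\circ\gamma)$ by $h\mapsto h\cdot\gamma$ is $\Theta_{a,b}(\Phi)$. In linear coordinates, the coefficients of $\Theta_{a,b}(\Phi)$ at $h$ are
\[
\ll(\|h\|+\|h^{-1}\|)^A\exp\bigl(-c\,(m(\Phi,h)+m^\vee(\Phi,h))\bigr).
\]
\end{lem}

\begin{proof}
The term of \eqref{theta} indexed by $v$ is a multiple of the pullback, by $h\mapsto v^*h$, of the holomorphic form $P^\vee(y)^ae^{-yv}\rd y_1\wedge\dots\wedge\rd y_N$ of top degree. Hence it is closed. The second assertion follows from $v^*(h\cdot\gamma)=(\gamma v)^*h\gamma$.

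Each coefficient is a combination, with coefficients polynomial in $h$, of sums $\sum_v\Phi(v)F(v^*)e^{-h[v]}$ with $F$ a polynomial. Since $e^{-h[v]}\leq e^{-m(\Phi,h)/2}e^{-h[v]/2}$ on the support, such a sum is $\ll(1+\|h^{-1}\|)^Ae^{-m(\Phi,h)/2}$. Completing the square shows that the Fourier transform of $F(v^*)e^{-h[v]}$ is
\begin{equation}\label{FT}
(2\pi)^N(\det h)^{-1}F(2\pi\ri\,yh^{-1})\,e^{-4\pi^2h^{-1}[y]} .
\end{equation}
Poisson summation therefore gives a similar bound with $m^\vee(\Phi,h)$. The geometric mean of the two bounds proves the lemma.
\end{proof}

\subsection{Restriction to $X$}

Let $B_1,\dots,B_N$ be a real basis, with algebraic entries, of $\ri\,\mathrm{Lie}(K)$. It is a complex basis of $\mathrm{Lie}(G(\C))$, and $B_j^*h_0=h_0B_j$. Since $v^*h_0B_j=(B_jv)^*h_0$, there are $c_1,c_2\in\Qb^\times$ such that
\begin{equation}\label{c12}
\det(B_1v,\dots,B_Nv)=c_1P(v),\qquad P^\vee(v^*h_0)=c_2\overline{P(v)}.
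\end{equation}
Let $\rd x$ be the invariant $N$-form on $X$ with value $1$ on the tangent vectors at $t=0$ to the curves $h_0\cdot(e^{tB_j}g)$. We choose the sign of $B_1$ so that $\rd x$ is positive. For $\chi$ of type $(a,b)$, put
\begin{equation}\label{phiinf}
\Phi_\infty(v):=\overline{P(v)}^{\,a+b+1}e^{-h_0[v]},\qquad v\in V(\C).
\end{equation}

\begin{lem}\label{restrict}
At the point $h_0\cdot g$ of $X$, it holds that
\[
\Theta_{a,b}(\Phi)|_X=2^N\,\overline{c_1}\,c_2^a\cdot\chi_\infty(\det g)\sum_{v\in V(k)}\Phi(v)\Phi_\infty(gv)\,\rd x .
\]
\end{lem}

\begin{proof}
On the $j$-th tangent vector, $v^*\rd h$ takes the value $2(B_jgv)^*h_0g$. Hence the wedge product in \eqref{theta} equals $2^N\overline{c_1P(gv)}\det g\,\rd x$. Moreover,
\[
P^\vee(v^*h)=c_2\det g\cdot\overline{P(gv)},\qquad\overline{P(v)}=\overline{\det g}^{\,-1}\cdot\overline{P(gv)}.\qedhere
\]
\end{proof}

\subsection{Short vectors}\label{sec:short}

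Let $\Gamma$ be as in Theorem \ref{period}. It acts freely and properly on $X^1:=\{h\in X:\det h=1\}$, and $X=\R_{>0}\times X^1$. Fix a $\Gamma$-stable $\CO$-lattice $L\subset V(k)$, and put $L^\vee:=\{y\in V^\vee(k):yL\subset\CO\}$. The height
\[
H(h):=\min_{\gamma\in\Gamma}\|h\cdot\gamma\|
\]
is a proper continuous function on $X^1/\Gamma$. For large $A$, the function $\|h\|^{-A}$ is integrable on $X^1$, and hence $H^{-A}$ is integrable on $X^1/\Gamma$.

\begin{lem}\label{cusp}
There are $\delta>0$ and $T>1$ such that the following holds for all $h\in X^1$ with $H(h)\geq T$.
\begin{enumerate}
\item There are finitely many $\lambda_i\in L^\vee$ with $h^{-1}[\lambda_i]\leq H(h)^{-\delta}$ such that $P$ vanishes on their common kernel. As $h$ varies, the tuples $(\lambda_i)$ may be taken from finitely many $\Gamma$-orbits.
\item There are finitely many $w_j\in L$ with $h[w_j]\leq H(h)^{-\delta}$ such that $P^\vee$ vanishes on $\{y:yw_j=0\text{ for all }j\}$.
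\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a maximal $k$-split torus of $G$, and let $\mathfrak a:=X_*(S)\otimes\R$ with a norm $|\cdot|$. Choose a basis $e_1,\dots,e_N$ of $V(k)$ consisting of weight vectors, with weights $\mu_1,\dots,\mu_N$ and dual basis $e_i^\vee$. Put $\mathfrak a^1:=\{x\in\mathfrak a:\sum_i\mu_i(x)=0\}$.

Let $0\neq x\in\mathfrak a^1$, and let $v$ lie in the span of the $e_i$ with $\mu_i(x)\leq0$. As $t\to+\infty$, the vector $\exp(tx)v$ tends to a vector $v_0$ fixed by $\exp(\R x)$. Since $\det\exp(tx)=1$ and the stabilizer of $v_0$ is infinite, $P(v)=P(v_0)=0$. The unit sphere of $\mathfrak a^1$ is compact and there are only finitely many sets of indices. Hence there is $\epsilon>0$ such that, for all nonzero $x\in\mathfrak a^1$,
\begin{equation}\label{null}
P\text{ vanishes on the span of the $e_i$ with }\mu_i(x)\leq\epsilon|x| .
\end{equation}

By reduction theory (\cite[12.2 and 13.1]{Bo69}), $G(\C)=E\exp(\mathfrak a)F\Gamma$ for a compact set $E$ and a finite set $F\subset G(k)$. Write $h=h_0\cdot(g\exp(x)\sigma\gamma)$ accordingly. Since $\det h=1$, the sum $\sum_i\mu_i(x)$ is bounded. After enlarging $E$ by a compact set of scalars, we may therefore assume that $x\in\mathfrak a^1$. Then $H(h)\ll e^{A|x|}$. Fix a positive integer $n$ such that all $ne_i^\vee\sigma$ with $\sigma\in F$ lie in $L^\vee$, and take
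\[
\lambda_i:=ne_i^\vee\sigma\gamma\qquad\text{for those $i$ with }\mu_i(x)>\epsilon|x|.
\]
Then $h^{-1}[\lambda_i]\ll e^{-2\epsilon|x|}$, and (1) follows from \eqref{null}, for small $\delta$ and large $T$. The same argument applied to $V^\vee$ proves (2).
\end{proof}

By Lemma \ref{cusp}, \eqref{CS} and the properness of $H$, we have that
\begin{equation}\label{long}
h[v]\gg H(h)^\delta,\qquad h^{-1}[y]\gg H(h)^\delta\qquad(h\in X^1),
\end{equation}
for all $v\in V_\circ(k)$ and $y\in V_\circ^\vee(k)$ lying in fixed lattices.

\section{Reduction to modular symbols}\label{sec:homotopy}

In this section we prove Theorem \ref{period}. We keep the notation of Section \ref{sec:short}, and enlarge $T$ so that $T^{-\delta}\leq1/4$. Sections \ref{sec:adm} and \ref{sec:map} do not involve $a$, $b$ or $\Phi'$.

\subsection{Admissible sets of linear forms}\label{sec:adm}

The group $\Gamma$ acts on the compact set
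\[
Y:=\supp\phi_\fq\times\supp\widehat\phi_\fr
\]
by $(x,y)\gamma=(\gamma^{-1}x,y\gamma)$. For large $n$, the set $Y$ is a disjoint union of boxes $(x+\fq^nL_\fq)\times(y+\fr^nL_\fr^\vee)$. These form a finite $\Gamma$-set $Y_n$.

\begin{dfn}
A finite set $\Lambda\subset V^\vee(k)$ is admissible at $(x,y)\in Y$ if $\lambda x\neq0$ for all $\lambda\in\Lambda$, and $y$ lies in no proper subspace of $V^\vee(k_\fr)$ spanned by a subset of $\Lambda$. It is admissible at a box if it is admissible at every point of the box.
\end{dfn}

Admissibility is an open condition on $(x,y)$, and it is compatible with the action of $\Gamma$. The empty set is admissible.

\begin{lem}\label{generic}
If $\Lambda$ is admissible at $(x,y)$, then so is $\Lambda\cup\{\lambda\}$ for all $\lambda$ outside a finite union of proper subspaces of $V^\vee(k)$.
\end{lem}

\begin{proof}
We require that $\lambda x\neq0$. Let $W\subset V^\vee(k_\fr)$ be a proper subspace spanned by a subset of $\Lambda$. If $\dim W=N-1$, we require that $\lambda\notin W$. If $\dim W\leq N-2$, we require that $\lambda\notin W+k_\fr y$; since $y\notin W$, this gives $y\notin W+k_\fr\lambda$. Each requirement excludes a proper subspace of $V^\vee(k)$.
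\end{proof}

\begin{lem}\label{shortadm}
There is an integer $n_0$ with the following property. For $(x,y)\in Y$, put $\Lambda_x:=\{\lambda\in L^\vee:\ord_\fq(\lambda x)<n_0\}$. Let $h\in X^1$ with $H(h)\geq T$.
\begin{enumerate}
\item There is $\lambda\in\Lambda_x$ with $h^{-1}[\lambda]\leq1/4$.
\item The set $\{\lambda\in\Lambda_x:h^{-1}[\lambda]\leq1\}$ is admissible at $(x,y)$, does not span $V^\vee$, and annihilates the vectors $w_j$ of Lemma \ref{cusp}.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P(x)\neq0$, the forms $\lambda_i$ of Lemma \ref{cusp} do not all vanish at $x$. The tuples $(\lambda_i)$ lie in finitely many $\Gamma$-orbits, and $x$ lies in a $\Gamma$-stable compact set. This proves (1).

If $\lambda\in L^\vee$ and $h^{-1}[\lambda]\leq1$, then $\lambda w_j\in\CO$ has absolute value less than $1$ by \eqref{CS}, so it is zero. Hence all these $\lambda$ lie in a subspace on which $P^\vee$ vanishes. Since $P^\vee(y)\neq0$, their span does not contain $y$. This proves (2).
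\end{proof}

Note that $\Lambda_x$ depends only on $x$ modulo $\fq^{n_0}L_\fq$.

\subsection{An equivariant map to semidefinite matrices}\label{sec:map}

Choose a locally finite smooth triangulation of $X^1/\Gamma$ and lift it to $X^1$. The vertices of a simplex then lie in distinct $\Gamma$-orbits. We take the triangulation so fine that $h'\leq2h$ whenever $h$ and $h'$ lie in the same simplex.

\begin{lem}\label{vertices}
For some $n\geq n_0$, one can attach to every vertex $\eta$ and every $z\in Y_n$ a form $\lambda(\eta,z)\in V^\vee(k)$ such that
\begin{itemize}
\item $\lambda(\eta\cdot\gamma,z\gamma)=\lambda(\eta,z)\gamma$ for all $\gamma\in\Gamma$, and all these forms lie in one lattice;
\item for every simplex, the forms attached to its vertices and to $z$ are admissible at $z$;
\item if $H(\eta)\geq T$ and $(x,y)\in z$, then $\lambda(\eta,z)\in\Lambda_x$ and $\eta^{-1}[\lambda(\eta,z)]\leq1/4$.
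\end{itemize}
\end{lem}

\begin{proof}
We construct $\lambda(\eta,\cdot)$ as a locally constant function on $Y$ for one vertex in each orbit, and extend by equivariance. If $H(\eta)\geq T$, we use Lemma \ref{shortadm}(1), making a choice that depends only on $x$ modulo $\fq^{n_0}L_\fq$. If $\eta$ and $\eta'$ are such vertices of one simplex, then $\eta^{-1}[\lambda(\eta',\cdot)]\leq1/2$. By Lemma \ref{shortadm}(2), the forms attached so far to any simplex are admissible.

The remaining vertices form finitely many orbits, which we treat one at a time. A vertex $\eta$ lies in finitely many simplices. By Lemma \ref{generic}, for each point of $Y$ there is a form whose addition keeps all these simplices admissible at that point, and hence near it. Since $Y$ is compact and totally disconnected, we obtain a locally constant function $\lambda(\eta,\cdot)$. No simplex has two vertices in the orbit of $\eta$, so its equivariant extension preserves admissibility. Finally, we take $n$ so large that all these functions are constant on boxes.
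\end{proof}

Let $\beta_\eta:X^1\to[0,1]$ be the barycentric coordinate of the vertex $\eta$. Fix a smooth function $\kappa:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. Fix also a smooth function $\varrho:X^1/\Gamma\to[0,1]$ that equals $0$ where $H\leq4T$ and $1$ where $H\geq5T$. For $h\in X^1$, $z\in Y_n$ and $(x,y)\in z$, define
\begin{equation}\label{vartheta}
\vartheta(h,z):=(1-\varrho(h))\sum_\eta\beta_\eta(h)\,\lambda(\eta,z)^*\lambda(\eta,z)+\varrho(h)\sum_{\lambda\in\Lambda_x}\kappa(h^{-1}[\lambda])\,\lambda^*\lambda .
\end{equation}
This map is continuous and $\Gamma$-equivariant, and it is smooth on each closed simplex.

\begin{lem}\label{props}
The map $\vartheta$ has the following properties.
\begin{enumerate}
\item $\vartheta(h,z)=\sum_{\lambda\in\Lambda}t_\lambda\lambda^*\lambda$ with $t_\lambda\geq0$ and $\sum t_\lambda\geq1$, where $\Lambda$ is admissible at $z$ and lies in a fixed lattice. Only finitely many sets $\Lambda$ occur for $h$ in a compact set.
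\item If $H(h)\geq2T$, then $\vartheta(h,z)$ is singular and $\vartheta(h,z)[w_j]=0$ for all $j$.
\item If $\|h\|=H(h)$, then $\vartheta$ and its first derivatives at $(h,z)$ are $\ll H(h)^A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H(h)\leq4T$, then (1) follows from Lemma \ref{vertices}. If $H(h)\geq2T$, then every vertex of a simplex containing $h$ has height at least $T$. Hence every form occurring in \eqref{vartheta} lies in $\Lambda_x$ and satisfies $h^{-1}[\lambda]\leq1$, and (1) and (2) follow from Lemma \ref{shortadm}. For (3) we may assume that $H(h)>5T$. Then only the second sum is present, and its terms satisfy $\lambda\lambda^*\leq\|h\|$.
\end{proof}

\subsection{Decay along the homotopy}

For $z\in Y_n$, let $\phi_z$ be the function whose Fourier transform in the variable at $\fr$ is the restriction of $\phi_\fq\otimes\widehat\phi_\fr$ to $z$. Then
\[
\phi=\sum_{z\in Y_n}\phi_z,\qquad\phi_{z\gamma}=\phi_z\circ\gamma .
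\]
Now fix $a$, $b$ and $\Phi'$ as in Theorem \ref{period}; the constants below may depend on them. Put $\Phi_z:=\phi_z\otimes\Phi'$ and $\Theta_z:=\Theta_{a,b}(\Phi_z)$.

\begin{lem}\label{compact}
Let $\Lambda$ be admissible at $z$, and let $h$ range over a compact subset of $X^1$. At every positive definite matrix
\[
h'=th+\sum_{\lambda\in\Lambda}t_\lambda\lambda^*\lambda\qquad(t,t_\lambda\geq0),
\]
the coefficients of $\Theta_z$ are $\ll\exp\bigl(-c(\|h'\|+\|h'^{-1}\|)\bigr)$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, it suffices to show that $m(\Phi_z,h')\gg\|h'\|$ and $m^\vee(\Phi_z,h')\gg\|h'^{-1}\|$. A vector $v\in V(k)\cap\supp\Phi_z$ is nonzero, lies in a fixed lattice, and satisfies $\lambda v\neq0$ for all $\lambda\in\Lambda$. Thus $h'[v]\gg t+\sum t_\lambda\gg\|h'\|$.

Let $\sigma$ be the least eigenvalue of $h'$. Then $t\ll\sigma$. If $A$ is large in terms of $\Lambda$, the set $\Lambda':=\{\lambda\in\Lambda:t_\lambda>A\sigma\}$ does not span $V^\vee$, since otherwise all eigenvalues of $h'$ would exceed $\sigma$. Let $y\in V^\vee(k)\cap\supp\widehat\Phi_z$. By admissibility, $y$ is not in the span of $\Lambda'$. Hence $yw\neq0$ for some member $w$ of a fixed $k$-basis of the common kernel of $\Lambda'$. We have $|yw|\gg1$ and $h'[w]\ll\sigma$. Now \eqref{CS} gives $h'^{-1}[y]\gg\sigma^{-1}\gg\|h'^{-1}\|$.
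\end{proof}

Put $\CM:=(X^1\times Y_n)/\Gamma$. It is a finite cover of $X^1/\Gamma$, and we give it the complete metric induced by an invariant metric on $X$. By Lemma \ref{basic}, the forms $\Theta_z$ define a closed form on $(\CH^+\times Y_n)/\Gamma$. Let $\omega$ be its pullback by
\[
\R_{>0}\times\R_{\geq0}\times\CM\to(\CH^+\times Y_n)/\Gamma,\qquad(t,u,h,z)\mapsto(th+u\vartheta(h,z),z).
\]

\begin{lem}\label{decay}
Where $H=H(h)\geq2T$, all components of $\omega$ are
\[
\ll\exp\bigl(-c\,(H^\delta(t+t^{-1})+u)\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $\|h\|=H$. Put $h':=th+u\vartheta(h,z)$. By \eqref{long} and Lemma \ref{props}(1), $m(\Phi_z,h')\gg tH^\delta+u$.

Let $y\in V^\vee(k)\cap\supp\widehat\Phi_z$. Since $P^\vee(y)\neq0$, we have $yw_j\neq0$ for some $j$, and so $|yw_j|\gg1$. By Lemma \ref{props}(2), $h'[w_j]=th[w_j]\leq tH^{-\delta}$. Hence $m^\vee(\Phi_z,h')\gg H^\delta/t$ by \eqref{CS}.

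By Lemma \ref{props}(3) and the inequality $h'\geq th$, the quantities $\|h'\|$, $\|h'^{-1}\|$ and the derivatives of $h'$ are $\ll(t+t^{-1}+u+H)^A$. The lemma now follows from Lemma \ref{basic}.
\end{proof}

\subsection{Proof of Theorem \ref{period}}

Let $\epsilon>0$. We apply Stokes' theorem to $\omega$ on $[\epsilon,\infty)\times[0,\infty)\times\CM$. This is done over each simplex of $\CM$, and the contributions of the interior faces cancel. By Lemmas \ref{compact} and \ref{decay}, $\omega$ is integrable on this space and on its two faces. Cutoff functions with bounded gradient therefore show that there is no contribution from infinity. We obtain
\begin{equation}\label{stokes}
\int_{[\epsilon,\infty)\times\{0\}\times\CM}\omega=\int_{\{\epsilon\}\times[0,\infty)\times\CM}\omega .
\end{equation}
The same two lemmas allow us to let $\epsilon\to0$ by dominated convergence. The left hand side tends to
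\[
\int_{(X\times Y_n)/\Gamma}\Theta_z=\int_{X/\Gamma}\Theta_{a,b}(\phi\otimes\Phi').
\]
On the right hand side, the integrand tends to zero wherever $\vartheta(h,z)$ is singular. Elsewhere it tends, for $u>0$, to the pullback of $\Theta_z$ by $(u,h)\mapsto u\vartheta(h,z)$.

By Lemma \ref{props}(2), only the finitely many $(N-1)$-simplices of $\CM$ that meet $\{H<2T\}$ can contribute. On these we have $\varrho=0$. Lift such a simplex to $X^1\times\{z\}$, and let $M$ be the matrix whose rows are the forms $\lambda(\eta,z)$ attached to its $N$ vertices. If $M$ is singular, the contribution is zero. Otherwise $(u,h)\mapsto u\vartheta(h,z)$ is a diffeomorphism from the product of $\R_{>0}$ with the open simplex onto $C(M)$, and the contribution is
\[
\pm\int_{C(M)}\Theta_{a,b}(\phi_z\otimes\Phi').
\]
Admissibility at $z$ says exactly that $\phi_z$ is $M$-regular. The pairs $(M,\pm\phi_z)$ do not depend on $a$, $b$ or $\Phi'$. This proves Theorem \ref{period}.

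\section{Eisenstein--Kronecker measures}

In this section we interpolate the integrals over modular symbols. From now on, $\fq$ and $\fr$ do not divide $p$.

\subsection{The case of dimension one}

For $\varphi\in\CS(\Af)$ and integers $\alpha,\beta\geq0$, put
\[
E_{\alpha,\beta}(\varphi):=\int_0^\infty\sum_{z\in k}\varphi(z)\,\bar z^{\alpha+\beta+1}e^{-t|z|^2}\,t^\alpha\,\rd t
=\alpha!\sum_{z\in k^\times}\frac{\varphi(z)\,\bar z^\beta}{z^{\alpha+1}|z|^{2s}}\bigg|_{s=0}.
\]
The integrand decreases rapidly at $0$ and at $\infty$. We recall Damerell's theorem (\cite{Da70}) and the two-variable Eisenstein measure of Katz (\cite{Ka76}; see also \cite[Section 3]{BK10} and the case $L=k$ of \cite[Section 5]{KS25}).

\begin{prp}\label{katz}
There are $\Omega\in\C^\times$ and $\Omega_1,\Omega_2\in\C_p^\times$ with the following properties.
\begin{enumerate}
\item The numbers $e_{\alpha,\beta}(\varphi):=(2\pi\ri)^\beta\,\Omega^{-\alpha-\beta-1}E_{\alpha,\beta}(\varphi)$ are algebraic.
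\item Let $\varphi^p=\otimes_v\varphi_v\in\CS(\Af^p)$, with $\varphi_\fq(0)=0$ and $\widehat\varphi_\fr(0)=0$. There is a $p$-adic measure $\nu$ on $k_\fp\times k_\fpb$ such that
\[
\int f(y,v)\,y^\alpha v^\beta\,\rd\nu=\Omega_1^{\alpha+1}\Omega_2^\beta\cdot e_{\alpha,\beta}(\varphi^p\otimes f^\flat)
\]
for all $f\in\CS(k_\fp\times k_\fpb)$ and all $\alpha,\beta\geq0$.
\end{enumerate}
\end{prp}

Here $\Omega$ is a period of an elliptic curve over $\Qb$ with complex multiplication by $\CO$. The constants $\Omega_1$ and $\Omega_2$ are its $p$-adic period, multiplied by normalizing factors that play no role below.

The references state the result in terms of torsion points, and the translation is as follows. For $d\in k^\times$, replacing $\varphi(z)$ by $\varphi(dz)$ multiplies $E_{\alpha,\beta}$ by $d^{\alpha+1}\bar d^{-\beta}$, and replaces $f(y,v)$ by $|d|_\fp^{-1}f(y/d,\bar dv)$. We may thus assume that $f$ is supported in $\Z_p^2$, and that $\varphi^p$ is invariant under translation by the integral ad\`eles. By linearity, $\varphi^p$ is then given by a nonzero point of $\C/\CO$ whose annihilator is prime to $p\fr$, together with a function of sum zero on the $\fr$-power torsion.

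\subsection{Modular symbols}

\begin{prp}\label{cone}
Let $M\in\GL_N(k)$ and $\Phi^p=\phi\otimes\Phi''\in\CS(V(\Af^p))$, where $\phi$ is $M$-regular. There is a $p$-adic measure $\nu$ on $\CV_p$ such that, for all $f\in\CS(\CV_p)$ and $a,b\geq0$, the number
\[
e:=\frac{(2\pi\ri)^{Nb}}{\Omega^{N(a+b+1)}}\int_{C(M)}\Theta_{a,b}(\Phi^p\otimes f^\flat)
\]
is algebraic, and
\[
\int_{\CV_p}f(y,v)\,P^\vee(y)^aP(v)^b\,\rd\nu=\Omega_1^{N(a+1)}\Omega_2^{Nb}\cdot e .
\]
\end{prp}

\begin{proof}
We use the coordinates $v'=Mv$ and $y'=yM^{-1}$. In multi-index notation, write
\[
P^\vee(y)^a=\sum_{|\alpha|=Na}q_\alpha\,y'^\alpha,\qquad P(v)^b=\sum_{|\beta|=Nb}r_\beta\,v'^\beta\qquad(q_\alpha,r_\beta\in k).
\]
On $C(M)$ we have $v^*h=(t_1\overline{v_1'},\dots,t_N\overline{v_N'})M$ and $h[v]=\sum t_i|v_i'|^2$. Therefore, if $\Phi(v)=\prod_i\varphi_i(v_i')$, then
\begin{equation}\label{product}
\int_{C(M)}\Theta_{a,b}(\Phi)=\det M\sum_{\alpha,\beta}q_\alpha\,\overline{r_\beta}\,\prod_{i=1}^NE_{\alpha_i,\beta_i}(\varphi_i).
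\end{equation}

Since $\phi$ is $M$-regular, $\Phi^p$ is a finite sum of functions $\prod_i\varphi_i^p(v_i')$ in which every $\varphi^p_i$ is as in Proposition \ref{katz}(2). It suffices to treat one such product. Let $\nu_1,\dots,\nu_N$ be the corresponding measures, and define
\[
\nu:=\det M\cdot|\det M|_\fp\cdot\nu_1\times\dots\times\nu_N
\]
in the coordinates $(y',v')$. If $f(y,v)=\prod_if_i(y_i',v_i')$, then $f^\flat=|\det M|_\fp\prod_if_i^\flat$ in the coordinates $v'$. The image of $r_\beta$ in $k_\fpb=\Q_p$ is the $p$-adic number $\overline{r_\beta}$. Hence the assertion for $f$ follows from \eqref{product} and Proposition \ref{katz}. Such functions $f$ span $\CS(\CV_p)$.
\end{proof}

\section{Zeta integrals and special values}

We now express the critical values as periods of the theta form, and prove the results stated in the Introduction. Throughout this section, $\chi$ has type $(a,b)$.

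\subsection{Zeta integrals}\label{sec:zeta}

Normalize the Haar measure on $G(\C)$ by the real basis $\{B_j,\ri B_j\}$ of its Lie algebra, and that on $K$ by the basis $\{\ri B_j\}$. The quotient measure on $X$ is $\rd x$. With $\Phi_\infty$ as in \eqref{phiinf}, define
\[
Z(s,\Phi,\chi):=\int_{G(\A)/G(k)}\chi(\det g)\,|\det g|_\A^s\sum_{v\in V(k)}(\Phi_\infty\otimes\Phi)(gv)\,\rd g .
\]
For $v\in V_\circ(\C)$, the map $g\mapsto gv$ is a covering of $V_\circ(\C)$ of degree $d_G:=\#G(\C)_v$, with real Jacobian $|c_1P(gv)|^2$. Hence
\begin{equation}\label{I}
I(s):=\int_{G(\C)}|P(gv)|^{2s+2}e^{-h_0[gv]}\rd g=\frac{d_G}{|c_1|^2}\int_{\C^N}|P(w)|^{2s}e^{-h_0[w]}\rd w,
\end{equation}
where $\rd w$ is the Lebesgue measure. This function is holomorphic on a half plane $\Re(s)>-\epsilon$, and positive for $s\geq0$. The same is true of
\[
I^\vee(s):=\int_{G(\C)}|P^\vee(yg)|^{2s+2}e^{-4\pi^2h_0^{-1}[yg]}\rd g\qquad(y\in V_\circ^\vee(\C)).
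\]
Let $\xi^\vee$ be the series \eqref{xi} formed with $V^\vee$ and $P^\vee$.

\begin{lem}\label{unfold}
The function $Z(s,\Phi,\chi)$ is entire. For $\Re(s)$ large, the series \eqref{xi} converges absolutely and
\begin{equation}\label{right}
Z(s,\Phi,\chi)=I(a+s)\,\xi(s,\Phi,\chi).
\end{equation}
There is a constant $c_{a,b}\neq0$ such that
\begin{equation}\label{left}
Z(s,\Phi,\chi)=c_{a,b}\,I^\vee(b-s)\,\xi^\vee(1-s,\widehat\Phi,\chi^{-1})
\end{equation}
whenever $\Re(s)\leq0$ and the last series converges absolutely. This is the case for $-\Re(s)$ large.
\end{lem}

\begin{proof}
By \eqref{FT} and \eqref{c12}, $\widehat\Phi_\infty(y)=c_{a,b}P^\vee(y)^{a+b+1}e^{-4\pi^2h_0^{-1}[y]}$ with $c_{a,b}\neq0$. Since $a+b+1\geq1$, singular vectors contribute to neither side of the Poisson summation formula:
\begin{equation}\label{poisson}
\sum_{v\in V_\circ(k)}(\Phi_\infty\otimes\Phi)(gv)=|\det g|_\A^{-1}\sum_{y\in V^\vee_\circ(k)}(\widehat\Phi_\infty\otimes\widehat\Phi)(yg^{-1}).
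\end{equation}
By the finiteness of class numbers, $Z$ is a finite sum of integrals over spaces $G(\C)/\Gamma$, with $\Gamma$ as in Section \ref{sec:short}. Write $h_0\cdot g=th$ with $h\in X^1$, and $H=H(h)$. By \eqref{long}, the sums of absolute values on the two sides of \eqref{poisson} are respectively
\[
\ll(t+t^{-1}+H)^Ae^{-ctH^\delta}\qquad\text{and}\qquad\ll(t+t^{-1}+H)^Ae^{-cH^\delta/t}.
\]
Using the first bound for $t\geq1$ and the second for $t\leq1$, we see that $Z$ is entire. Since $e^{-cx}\ll x^{-n}$ for every $n>0$, the first bound alone gives absolute convergence for $\Re(s)$ large, and the second alone gives it for $-\Re(s)$ large.

We now unfold each side of \eqref{poisson}. The id\`eles $\det g$, $P(gv)$ and $P^\vee(yg^{-1})^{-1}$ agree modulo $k^\times$. The archimedean integrals are therefore $I(a+s)$ and $c_{a,b}I^\vee(b-s)$, and the two formulas follow from Fubini's theorem.
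\end{proof}

By \eqref{right}, $\xi(s,\Phi,\chi)$ continues meromorphically to $\Re(s)>-\epsilon$, and
\[
\xi(0,\Phi,\chi)=Z(0,\Phi,\chi)/I(a).
\]

\subsection{Critical values as periods}

Let $U=U^pU_p$ be an open compact subgroup of $G(\Af)$. Write
\[
G(\Af)=\bigsqcup_iUg_iG(k),\qquad\Gamma_i:=G(k)\cap g_i^{-1}Ug_i .
\]
We always take $U$ so small that every $\Gamma_i$ is torsion-free and contained in $\mathrm{SL}_N(k)$.

\begin{prp}\label{asperiod}
There is $C_G\in\pi^{n_G}\Qb^\times$ such that
\[
C_G\,B(a)\,\xi(0,\Phi,\chi)=\vol(U)\sum_i\chi(\det g_i)\int_{X/\Gamma_i}\Theta_{a,b}(\Phi\circ g_i)
\]
for all $\chi$ and all $\Phi$ satisfying $\Phi\circ g=\chi(\det g)^{-1}\Phi$ for $g\in U$.
\end{prp}

\begin{proof}
By Lemma \ref{restrict}, the right hand side equals
\[
\frac{2^N\overline{c_1}\,c_2^a}{\vol(K)}\,Z(0,\Phi,\chi)=\frac{2^N\overline{c_1}}{\vol(K)}\cdot c_2^aI(a)\cdot\xi(0,\Phi,\chi).
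\]
By \eqref{c12}, $c_2^a\overline{P(w)}^ae^{-h_0[w]}=P^\vee(-\partial/\partial w)^ae^{-h_0[w]}$. Integration by parts gives
\[
c_2^a\int_{\C^N}|P(w)|^{2a}e^{-h_0[w]}\rd w=\pi^NB(a),
\]
which also shows that $B(a)\neq0$. In view of \eqref{I}, the formula holds with
\[
C_G=\frac{(2\pi)^Nd_G}{c_1\vol(K)} .
\]
By Macdonald's formula (\cite{Mac80}), the volume of $K$ with respect to an algebraic basis of its Lie algebra is an algebraic multiple of $\prod_j\pi^{m_j+1}$, where the $m_j$ are the exponents of $K$. Finally, $\sum_j(m_j+1)=n_G+\operatorname{rank}G=N-n_G$.
\end{proof}

Let $G(k_p)$ act on $\CV_p$ by $g(y,v):=(yg_\fp^{-1},g_\fpb v)$. Then
\begin{equation}\label{flat}
f^\flat\circ g=|\det g_\fp|_\fp^{-1}\,(f\circ g)^\flat .
\end{equation}

\begin{prp}\label{smoothed}
Let $\Phi^p=\phi\otimes\Phi''$, where $\phi$ is $G$-regular, and assume that $U^p$ fixes $\phi$ and $\Phi''$. There are $p$-adic measures $\nu_i$ on $\CV_p$ with the following property. Suppose that $\chi\circ\det$ is trivial on $U^p$, and that $f\in\CS(\CV_p)$ satisfies $f\circ g=\chi(\det g)^{-1}f$ for $g\in U_p$. Then $\CL(\Phi^p\otimes f^\flat,\chi)$ is algebraic, and
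\[
\Omega_p(\chi)\,\CL(\Phi^p\otimes f^\flat,\chi)=\sum_i\chi(\det g_i)\int_{\CV_p}f(g_{i,p}(y,v))\,P^\vee(y)^aP(v)^b\,\rd\nu_i .
\]
\end{prp}

\begin{proof}
By \eqref{flat}, Proposition \ref{asperiod} applies to $\Phi^p\otimes f^\flat$. The function $\phi\circ g_i$ is $G$-regular. Both it and $(\Phi''\otimes f^\flat)\circ g_i$ are $\Gamma_i$-invariant, because $\det\Gamma_i=\{1\}$. Theorem \ref{period} thus expresses the integral over $X/\Gamma_i$ by finitely many modular symbols, independently of $\chi$ and $f$. We take for $\nu_i$ the sum of the corresponding measures of Proposition \ref{cone}, multiplied by the algebraic number $\pi^{n_G}C_G^{-1}\vol(U)\,|\det g_{i,\fp}|_\fp^{-1}$.
\end{proof}

\subsection{Non-archimedean smoothing}

Let $\fq$ be a prime of $k$ lying over a split rational prime $q$, so that $k_\fq=\Q_q$. By a \emph{$q$-polynomial} we mean a finite product of factors $1-q^it^j$ with $i\in\Z$ and $j\geq1$. For $\Phi_\fq\in\CS(V(k_\fq))$ and $v\in V_\circ(k_\fq)$, put
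\[
J(\Phi_\fq,v):=\int_{G(k_\fq)}\Phi_\fq(gv)\,t^{\ord P(gv)}\,\rd g\ \in\ \Qb((t)).
\]

\begin{lem}\label{denef}
There are a $q$-polynomial $D$ and a function $\phi_\fq\in\CS(V_\circ(k_\fq))$ such that $D\cdot J(\Phi_\fq,v)=J(\phi_\fq,v)$ for all $v\in V_\circ(k_\fq)$.
\end{lem}

\begin{proof}
By the finiteness of local Galois cohomology, $V_\circ(k_\fq)$ is a finite union of open $G(k_\fq)$-orbits. They are definable in the language of rings, and hence semi-algebraic. If $O$ is the orbit of $v$, then $J(\Phi_\fq,v)$ is a constant multiple of
\[
\int_O\Phi_\fq(w)\,(qt)^{\ord P(w)}\,\rd w .
\]
By Denef's theorem (\cite[Section 3]{De84}), the integral of $t^{\ord P}$ over a bounded semi-algebraic subset of $\Q_q^N$ is a Laurent polynomial divided by a $q$-polynomial. So there is a $q$-polynomial $D$ such that $D\cdot J(\Phi_\fq,v)$ is a Laurent polynomial for every orbit. Since $1-x$ divides $1-x^N$, we may assume that $D\in\Q[t^N]$.

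As $G$ contains the scalars, the set $\ord P(O)$ is stable under translation by $N$. It therefore contains every exponent $n$ occurring in $D\cdot J(\Phi_\fq,v)$. Take a nonempty open compact subset of $O$ on which $\ord P=n$. For its characteristic function, $J$ is a positive rational multiple of $t^n$ on $O$, and is zero on the other orbits. A linear combination of these functions has the required property.
\end{proof}

\begin{prp}\label{smoothing}
Let $\fq$ and $\fr$ be distinct primes of $k$ lying over split rational primes $q$ and $r$, and let $\Phi_\fq$ and $\Phi_\fr$ be given. There are a $q$-polynomial $D_\fq$, an $r$-polynomial $D_\fr$ and a $G$-regular function $\phi$ such that
\[
D_\fq(\chi(\fq))\,D_\fr(\chi(\fr)^{-1})\cdot\xi(0,\Phi_\fq\otimes\Phi_\fr\otimes\Phi',\chi)=\xi(0,\phi\otimes\Phi',\chi)
\]
for all $\Phi'$ and all $\chi$ unramified at $\fq$ and $\fr$. Moreover, $D_\fq(\chi(\fq))\,D_\fr(\chi(\fr)^{-1})\neq0$.
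\end{prp}

\begin{proof}
By Lemma \ref{denef} and \eqref{right}, replacing $\Phi_\fq$ by $\phi_\fq$ multiplies $Z(s,\Phi,\chi)$ by $D_\fq(\chi(\fq)q^{-s})$. This holds for $\Re(s)$ large, and hence for all $s$. Next we apply Lemma \ref{denef} to $V^\vee$ and $\widehat\Phi_\fr$, and define $\phi_\fr$ so that $\widehat\phi_\fr$ is the resulting function. By \eqref{left}, replacing $\Phi_\fr$ by $\phi_\fr$ multiplies $Z$ by an $r$-polynomial in $\chi(\fr)^{-1}r^{s}$. Setting $s=0$ gives the formula.

A suitable positive power of $\chi(\fq)$ equals $\bar x^b/x^{a+1}$, where $x$ generates a positive power of $\fq$. This number has different valuations at $\fq$ and $\overline\fq$. Hence no positive power of $\chi(\fq)$ is rational, and $D_\fq(\chi(\fq))\neq0$. The same argument applies to $\fr$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\chi$ is as in the theorem, then so are its twists by the finite order characters of $\Cl(\ff p^\infty)$. Hence a measure is determined by the integrals of the characters $\widehat\chi$. This gives uniqueness.

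Choose split primes $\fq\neq\fr$, prime to $\ff p$, at which $\Phi^p$ is the characteristic function of the standard lattice. Write $\Phi^p=\Phi_\fq\otimes\Phi_\fr\otimes\Phi''$, and let $\phi$, $D_\fq$ and $D_\fr$ be as in Proposition \ref{smoothing}. Choose $U$ fixing $\phi$, $\Phi''$ and $f$, and such that $\det U^p$ has trivial image in $\Cl(\ff p^\infty)$. Put
\[
\Pi(y,v):=(P^\vee(y),P(v)^{-1})\in k_p^\times .
\]
Then $f_\chi=f\cdot(\chi\circ\Pi)$ and $\Pi(gw)=(\det g)^{-1}\Pi(w)$. So Proposition \ref{smoothed} applies to $f_\chi$ for every $\chi$ as in the theorem. For $w=(y,v)$, we have
\[
\chi(\det g_i)\,f_\chi(g_{i,p}w)\,P^\vee(y)^aP(v)^b=\frac{f(g_{i,p}w)}{P^\vee(y)}\cdot\widehat\chi\bigl(\det g_i^p\cdot\Pi(w)\bigr).
\]
The first factor on the right is continuous, compactly supported and independent of $\chi$. Multiply $\nu_i$ by it, push forward by $w\mapsto\det g_i^p\cdot\Pi(w)$, and sum over $i$. We obtain a measure $\mu_{\fq,\fr}$ on $\Cl(\ff p^\infty)$. By Propositions \ref{smoothed} and \ref{smoothing}, $\CL(\Phi^p\otimes f_\chi^\flat,\chi)$ is algebraic, and
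\begin{equation}\label{muqr}
\int\widehat\chi\,\rd\mu_{\fq,\fr}=\widehat\chi(D_{\fq,\fr})\cdot\Omega_p(\chi)\,\CL(\Phi^p\otimes f_\chi^\flat,\chi),\qquad\widehat\chi(D_{\fq,\fr})\neq0 .
\end{equation}
Here $D_{\fq,\fr}:=D_\fq([\fq])D_\fr([\fr]^{-1})$ lies in the group ring of $\Cl(\ff p^\infty)$, and $[\fq]$ denotes the class of a uniformizer.

It remains to divide by $D_{\fq,\fr}$. Write $\Cl(\ff p^\infty)=\Delta\times\Z_p^2$ with $\Delta$ finite. By the Chebotarev density theorem, we may choose two pairs $(\fq,\fr)$ and $(\fq',\fr')$ as above, such that the images of the four primes in $\Z_p^2$ are pairwise linearly independent. For a sufficiently large complete discrete valuation ring $R\subset\C_p$, both measures lie in
\[
R[[\Cl(\ff p^\infty)]][1/p]=\prod_{\widehat\Delta}R[[\Z_p^2]][1/p],
\]
which is a product of unique factorization domains.

In each factor, the elements $D_\fq([\fq])$, $D_\fr([\fr]^{-1})$, $D_{\fq'}([\fq'])$ and $D_{\fr'}([\fr']^{-1})$ are nonzero polynomials in pairwise independent elements of $\Z_p^2$. Any two of them are coprime. Indeed, $R[[\Z_p^2]]$ is finite over the Iwasawa algebra of the subgroup generated by the two group elements. After inverting $p$, the quotient by the two polynomials is therefore finite-dimensional, whereas the quotient by a prime element is infinite-dimensional.

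By \eqref{muqr}, we have $D_{\fq',\fr'}\,\mu_{\fq,\fr}=D_{\fq,\fr}\,\mu_{\fq',\fr'}$. Hence $\mu_{\fq,\fr}=D_{\fq,\fr}\,\mu$ for a measure $\mu$, and \eqref{muqr} gives \eqref{interp}. This completes the proof of Theorem \ref{main}.

\subsection{The local factor at $\fp$}

We first recall a standard fact. The maps $\rd\log P:V_\circ\to V^\vee$ and $\rd\log P^\vee:V_\circ^\vee\to V$ are equivariant. If $v$ maximizes $|P|$ on the sphere $h_0[v]=1$, then $\rd\log P(v)=Nv^*h_0$. By \eqref{c12}, this point lies in $V^\vee_\circ$ and is mapped to $v$ by $\rd\log P^\vee$. Hence the two maps are mutually inverse isomorphisms of the open orbits, and
\[
P^\vee(\rd\log P(v))=b_0\,P(v)^{-1}\qquad\text{for a constant }b_0\in k^\times .
\]
The next proposition is a special case of the stationary phase computation of \cite{CH07}. For conductor $p$, compare \cite{DG98}.

\begin{prp}\label{local}
Assume that $P$ and $P^\vee$ have $\fp$-integral coefficients, that $b_0$ is a $\fp$-unit, and that $\chi_\fp$ has conductor $p^{2r}$ with $r\geq1$. Let $f$ be the characteristic function of the set of integral $(y,v)\in\CV_p$ for which $P^\vee(y)$ and $P(v)$ are units. Then
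\[
\xi(0,\Phi^p\otimes f_\chi^\flat,\chi)=\chi_\fp(b_0)\,\tau(\chi)^N\,\xi(0,\Phi^p\otimes\Phi_p^\chi,\chi),
\]
where $\Phi_p^\chi(v):=\chi_p(P(v))^{-1}$ if $v\in V(k_p)$ is integral and $P(v)$ is a unit, and $\Phi_p^\chi(v):=0$ otherwise.
\end{prp}

\begin{proof}
The two test functions agree at $\fpb$. At $\fp$ we must compute
\[
F(w):=\int_{y\in\Z_p^N,\ P^\vee(y)\in\Z_p^\times}\chi_\fp(P^\vee(y))\,\psi_\fp(-yw/p^{2r})\,\rd y,
\]
which vanishes unless $w\in\Z_p^N$. Choose $d\in\Z_p^\times$ with $\chi_\fp(1+p^rx)=\psi_\fp(dx/p^r)$ for all $x\in\Z_p$. The integral over a coset $y_0+p^r\Z_p^N$ vanishes unless $w\equiv d\cdot\rd\log P^\vee(y_0)$ modulo $p^r$. This happens exactly when $P(w)$ is a unit and $y_0\equiv d\cdot\rd\log P(w)$ modulo $p^r$, and then the integrand is constant on the coset. Since $\rd\log P(w)\,w=N$, we obtain
\[
F(w)=\bigl(p^{-r}\chi_\fp(d)\,\psi_\fp(-d/p^{2r})\bigr)^N\chi_\fp(b_0)\,\chi_\fp(P(w))^{-1}
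\]
if $w$ is integral and $P(w)$ is a unit, and $F(w)=0$ otherwise. By the case $N=1$, the expression in parentheses is $\chi_\fp(p)^{2r}\tau(\chi)$. The $\fp$-component of $f_\chi^\flat$ is $v\mapsto F(p^{2r}v)$. The proposition follows by substituting $g_\fp\mapsto p^{-2r}g_\fp$ in \eqref{xi}.
\end{proof}

For binary cubic forms with coefficients $v_1,\dots,v_4$, we take
\[
\begin{aligned}
P&=v_2^2v_3^2-4v_1v_3^3-4v_2^3v_4-27v_1^2v_4^2+18v_1v_2v_3v_4,\\
P^\vee&=3y_2^2y_3^2-4y_1y_3^3-4y_2^3y_4-y_1^2y_4^2+6y_1y_2y_3y_4 .
\end{aligned}
\]
Then $n_G=1$ and $b_0=432$. The $b$-function (\cite{Sh72}) is given by
\[
P^\vee(\partial/\partial v)P^j=12j^2(36j^2-1)P^{j-1}.
\]
Give $\GL_2(\widehat\CO)$ volume $1$, and let $\Phi^p$ be the characteristic function of the standard lattice. The correspondence between binary cubic forms and cubic rings (see \cite{DW86}) shows that $\xi(s,\Phi^p\otimes\Phi_p^\chi,\chi)=\xi_3(s,\chi)$. Corollary \ref{cubic} now follows from Theorem \ref{main} and Proposition \ref{local}.

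\subsection{The functional equation and non-vanishing}

We finally prove Theorem \ref{nonvan}. Multiplying $\Phi$ by a characteristic function, we may assume that $P(v_\fpb)$ is a unit on its support. Consider the Hecke characters $\theta$ that are unramified outside $\fpb$ and satisfy $\theta_\infty(z)=\bar z^{-j}$ for some $j\geq0$. Then $\chi\theta$ has type $(a,b+j)$, and $\widehat\theta(x):=\theta(x)x_\fpb^{-j}$ is a character of $\Cl(\fpb^\infty)$. Put $\Phi_\theta(v):=\Phi(v)\,\theta_\fpb(P(v_\fpb))^{-1}$, so that
\begin{equation}\label{twist}
\xi(s,\Phi_\theta,\chi\theta)=\sum_\fn c(\fn)\,\theta(\fn)\,\RN\fn^{-s}.
\end{equation}

\begin{lem}\label{onevar}
There is a $p$-adic measure $\mu'$ on $\Cl(\fpb^\infty)$ such that, for all $\theta$ as above,
\[
\int\widehat\theta\,\rd\mu'=0\quad\Longleftrightarrow\quad\xi(0,\Phi_\theta,\chi\theta)=0 .
\]
\end{lem}

\begin{proof}
Choose split primes $\fq\neq\fr$, prime to $p$, at which $\chi$ is unramified and $\Phi$ is standard. By Proposition \ref{smoothing}, we may replace $\Phi_\fq\otimes\Phi_\fr$ by a $G$-regular function $\phi$. Then $\Phi$ is a finite sum of functions $\phi\otimes\Phi''\otimes f^\flat$, where $P(v)$ is a unit on the support of $f$. Choose $U$ fixing all these functions, with $\chi\circ\det$ trivial on $U$.

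Apply Proposition \ref{smoothed} to $\chi\theta$ and to $f(y,v)\theta_\fpb(P(v))^{-1}$. The $i$-th term is the integral against $\nu_i$ of
\[
\chi(\det g_i)\,f(g_{i,p}(y,v))\,P^\vee(y)^aP(v)^b\cdot\widehat\theta\bigl(\det g_i^\fpb\cdot P(v)^{-1}\bigr),
\]
where $g_i^\fpb$ is the part of $g_i$ away from $\fpb$. Only the last factor depends on $\theta$. Pushing forward and summing, we obtain a measure $\mu'$ with $\int\widehat\theta\,\rd\mu'=\Omega_p(\chi\theta)\,\CL(\Phi_\theta,\chi\theta)$.
\end{proof}

Write $\Cl(\fpb^\infty)=\Delta'\times\Z_p$ with $\Delta'$ finite. Each character of $\Delta'$ turns $\mu'$ into a power series in one variable with bounded coefficients in a discretely valued field. By the Weierstrass preparation theorem, it suffices to show that none of these power series is zero. Replacing $(\Phi,\chi)$ by $(\Phi_\theta,\chi\theta)$ with $\theta$ of finite order preserves the hypothesis of the theorem. So we need only treat the trivial character of $\Delta'$.

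Choose an everywhere unramified Hecke character $\theta_0$ with $\theta_{0,\infty}(z)=\bar z^{-l}$ and $l>0$. After replacing it by a power, we may assume that $\widehat\theta_0$ is trivial on $\Delta'$. We have $\theta_0(x\CO)=\bar x^{\,l}$ for $x\in k^\times$. Hence $\theta_0$ is injective on fractional ideals, and $|\theta_0(\fn)|=\RN\fn^{l/2}$. Since $\Phi_{\theta_0^j}=\Phi$, it remains to find $j\geq0$ with $Z(0,\Phi,\chi\theta_0^j)\neq0$.

As in \eqref{coef}, write
\[
\xi^\vee(1+s,\widehat\Phi,\chi^{-1})=\sum_\fn c^\vee(\fn)\,\RN\fn^{-s}.
\]
The ideals occurring here and in \eqref{coef} have bounded denominators. We claim that $c^\vee$ is not identically zero. Otherwise \eqref{left} shows that $Z(s,\Phi,\chi\theta_0^j)$ vanishes identically for all $j\geq0$. By \eqref{right} and \eqref{twist},
\[
\sum_{\RN\fn=n}c(\fn)\,\theta_0(\fn)^j=0\qquad\text{for all $n$ and all $j\geq0$}.
\]
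The numbers $\theta_0(\fn)$ are distinct, so this forces $c=0$, contrary to the hypothesis.

Let $n_1$ be the least norm of an ideal with $c^\vee(\fn)\neq0$. For large $j$, the series $\xi^\vee(1,\widehat\Phi,\chi^{-1}\theta_0^{-j})$ converges absolutely. By \eqref{left}, $Z(0,\Phi,\chi\theta_0^j)$ is then a nonzero multiple of
\[
n_1^{lj/2}\sum_\fn c^\vee(\fn)\,\theta_0(\fn)^{-j}=\sum_{\RN\fn=n_1}c^\vee(\fn)\,\zeta_\fn^{\,j}+o(1)\qquad(j\to\infty).
\]
Here the $\zeta_\fn:=n_1^{l/2}\theta_0(\fn)^{-1}$ are distinct numbers of absolute value $1$. The mean square over $j$ of the finite sum on the right is $\sum_{\RN\fn=n_1}|c^\vee(\fn)|^2>0$. Hence $Z(0,\Phi,\chi\theta_0^j)\neq0$ for infinitely many $j$, and Theorem \ref{nonvan} follows.

\begin{thebibliography}{BCG23}

\bibitem[BK10]{BK10} K. Bannai and S. Kobayashi, \emph{Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers}, Duke Math. J. 153 (2010), 229--295.

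\bibitem[BCG23]{BCG23} N. Bergeron, P. Charollois and L. E. Garc\'ia, \emph{Eisenstein cohomology classes for $\GL_N$ over imaginary quadratic fields}, J. Reine Angew. Math. 797 (2023), 1--40.

\bibitem[Bh04]{Bh04} M. Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. 159 (2004), 1329--1360.

\bibitem[Bh08]{Bh08} M. Bhargava, \emph{Higher composition laws IV: The parametrization of quintic rings}, Ann. of Math. 167 (2008), 53--94.

\bibitem[Bo69]{Bo69} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[CN79]{CN79} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. 51 (1979), 29--59.

\bibitem[CD14]{CD14} P. Charollois and S. Dasgupta, \emph{Integral Eisenstein cocycles on $\GL_n$, I: Sczech's cocycle and $p$-adic L-functions of totally real fields}, Camb. J. Math. 2 (2014), 49--90.

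\bibitem[CH07]{CH07} R. Cluckers and A. Herremans, \emph{The fundamental theorem of prehomogeneous vector spaces modulo $p^m$} (with an appendix by F. Sato), Bull. Soc. Math. France 135 (2007), 475--494.

\bibitem[CS92]{CS92} P. Colmez and L. Schneps, \emph{$p$-adic interpolation of special values of Hecke L-functions}, Compositio Math. 82 (1992), 143--187.

\bibitem[Da70]{Da70} R. M. Damerell, \emph{L-functions of elliptic curves with complex multiplication, I}, Acta Arith. 17 (1970), 287--301.

\bibitem[DW86]{DW86} B. Datskovsky and D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms, II: Local theory}, J. Reine Angew. Math. 367 (1986), 27--75.

\bibitem[DR80]{DR80} P. Deligne and K. Ribet, \emph{Values of abelian L-functions at negative integers over totally real fields}, Invent. Math. 59 (1980), 227--286.

\bibitem[De84]{De84} J. Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. 77 (1984), 1--23.

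\bibitem[DG98]{DG98} J. Denef and A. Gyoja, \emph{Character sums associated to prehomogeneous vector spaces}, Compositio Math. 113 (1998), 273--346.

\bibitem[DJR20]{DJR20} M. Dimitrov, F. Januszewski and A. Raghuram, \emph{L-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists}, Compos. Math. 156 (2020), 2437--2468.

\bibitem[Ha87]{Ha87} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem[HS85]{HS85} G. Harder and N. Schappacher, \emph{Special values of Hecke L-functions and abelian integrals}, Lecture Notes in Math. 1111, Springer, 1985, 17--49.

\bibitem[IS95]{IS95} T. Ibukiyama and H. Saito, \emph{On zeta functions associated to symmetric matrices, I: An explicit form of zeta functions}, Amer. J. Math. 117 (1995), 1097--1155.

\bibitem[Ka76]{Ka76} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. 104 (1976), 459--571.

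\bibitem[KS25]{KS25} G. Kings and J. Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke L-functions and $p$-adic interpolation}, Ann. of Math. 202 (2025), 1--109.

\bibitem[Mac80]{Mac80} I. G. Macdonald, \emph{The volume of a compact Lie group}, Invent. Math. 56 (1980), 93--95.

\bibitem[MV74]{MV74} Yu. I. Manin and M. M. Vishik, \emph{$p$-adic Hecke series of imaginary quadratic fields}, Mat. Sb. 95 (1974), 357--383.

\bibitem[Ro84]{Ro84} D. E. Rohrlich, \emph{On L-functions of elliptic curves and anticyclotomic towers}, Invent. Math. 75 (1984), 383--408.

\bibitem[Sa81]{Sa81} I. Satake, \emph{Special values of zeta functions associated with self-dual homogeneous cones}, Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 359--384.

\bibitem[SS74]{SS74} M. Sato and T. Shintani, \emph{On zeta functions associated with prehomogeneous vector spaces}, Ann. of Math. 100 (1974), 131--170.

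\bibitem[Sh72]{Sh72} T. Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan 24 (1972), 132--188.

\bibitem[Sh75]{Sh75} T. Shintani, \emph{On zeta-functions associated with the vector space of quadratic forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 25--65.

\bibitem[TT13]{TT13} T. Taniguchi and F. Thorne, \emph{Orbital L-functions for the space of binary cubic forms}, Canad. J. Math. 65 (2013), 1320--1383.

\bibitem[Th14]{Th14} F. Thorne, \emph{Shintani's zeta function is not a finite sum of Euler products}, Proc. Amer. Math. Soc. 142 (2014), 1943--1952.

\bibitem[Wr85]{Wr85} D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms, I: Global theory}, Math. Ann. 270 (1985), 503--534.

\bibitem[WY92]{WY92} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. 110 (1992), 283--314.

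\bibitem[Yu93]{Yu93} A. Yukie, \emph{Shintani zeta functions}, London Math. Soc. Lecture Note Ser. 183, Cambridge University Press, 1993.

\end{thebibliography}

\end{document}
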